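\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\D}{\mathfrak D}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
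\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Uniform congruences of regular models of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G20, 11G07, 14G20, 11S15}

\begin{abstract}
Let $X$ be a curve of genus at least $1$ over a discrete valuation field $K$
of residue characteristic $p$. Let $L/K$ be a finite Galois extension whose
logarithmic different has valuation $\delta$. We prove that the $N$-th
infinitesimal fiber of the minimal regular model of $X$ can be recovered from
the $(N+\ell)$-th infinitesimal fiber of the minimal regular model of $X_L$
and its Galois action, with $\ell=\lceil 2\delta/(p-1)\rceil$. In mixed
characteristic one can also take $\ell=2\lceil v_K(p)/(p-1)\rceil$, which
depends neither on $X$ nor on $L$. Both bounds are attained for every prime
$p\ne 3$.
\end{abstract}

\maketitle

\section{Introduction}

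Let $K$ be a discrete valuation field, with ring of integers $\cO_K$,
uniformizer $\pi$ and residue characteristic $p\ge0$. Consider a curve $X$ of
genus $\ge1$ over $K$ and a finite Galois extension $L/K$ of group $G$. Write
$\cX$ and $\cX'$ for the minimal regular models of $X$ and $X_L$. The group
$G$ acts on $\cX'$. A subscript $N$, on a scheme or a ring over $\cO_K$,
will mean reduction modulo $\pi^{N+1}$.

If $L/K$ is tame and $\cX'$ is semi-stable, Viehweg \cite{Vi} recovers the
type of $\cX_0$ from the special fiber of $\cX'$ and the action of $G$. A
question attributed to Mazur asks whether a thick enough fiber $\cX'_\ell$
plays this role in the wild case. Liu and Lu answered it for elliptic curves
and perfect residue fields (\cite{LL}, Theorem 7.3). They proved that $\cX_N$
is determined by $(\cX'_{N+\ell},G)$ for
\[\ell=2v_K(\Delta)+12\lfloor v_K(\D_{L/K})\rfloor+18,\]
where $\Delta$ is the minimal discriminant and $\D_{L/K}$ is the different.

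We remove the restrictions on the genus and on the residue field, and we
obtain a bound in which the curve does not appear. Let $e$ be the
ramification index of $L/K$, and put
\[\delta=v_K(\D_{L/K})-1+1/e .\]
This number is non-negative, and it vanishes exactly when $L/K$ is tame.

\medskip
\noindent{\sc Theorem \ref{main}.} {\it For all $N\ge0$, the scheme $\cX_N$
is determined by $(\cX'_{N+\ell},G)$, where
\[\ell=\Big\lceil\frac{2\delta}{p-1}\Big\rceil .\]
If $K$ has characteristic $0$ and $p>0$, the same holds with
$\ell=2\lceil v_K(p)/(p-1)\rceil$.}
\medskip

The first bound is at most $2\lfloor v_K(\D_{L/K})\rfloor$, and it is $0$ for
tame extensions. By the second one, $\ell=2$ works for all curves over
$\mathbb Q_p$ and all $L$. A bound depending only on $v_K(p)$ was known for
elliptic curves, when $N=0$ and $L$ is the minimal field of semi-stable
reduction (\cite{LL}, Corollary 7.4).

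For each ramified quadratic extension of a local field with $p=2$, the first
bound is the least possible one, already for elliptic curves and $N=0$
(Example \ref{ex2}). For $p\ge5$ and each ramified cyclic extension of degree
$p$ with algebraically closed residue field, it exceeds the least possible
one by at most $1$ (Example \ref{exp}). In these two settings both bounds are
exact for the Kummer extension $K(\pi^{1/p})$. We do not know whether they
are optimal for $p=3$, and we do not claim that they are optimal for each
individual extension.

The word ``determined'' has the same meaning as in \cite{LL}. Let $X_o$ be a
curve over a second discrete valuation field $K_o$, and let $L_o/K_o$ be
Galois of group $G$. Objects attached to these data carry a subscript $o$. A
\emph{congruence of level $m$} is a system of compatible isomorphisms
\[\cO_{K,m}\simeq\cO_{K_o,m},\qquad \cO_{L,m}\simeq\cO_{L_o,m},\qquad
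\cX'_m\simeq\cX'_{o,m},\]
the last two being $G$-equivariant. Then \emph{$\cX_N$ is determined by
$(\cX'_m,G)$} if each such congruence yields an isomorphism
$\cX_N\simeq\cX_{o,N}$ over $\cO_{K,N}\simeq\cO_{K_o,N}$. The fields $K$ and
$K_o$ may have different characteristics.

The paper is organized as follows. The examples are in \S\ref{examples}. In
\S\ref{almost} we introduce a constant $c$ which bounds the precision lost
when an almost invariant function is replaced by an invariant one. The
theorem holds as soon as $\ell\ge2c$. Its proof uses the minimal
desingularization $\cY$ of $\cX'/G$, and has three steps.

(1) The components of $\cY_0$ have bounded discrepancy over $\cX'$, the bound
being given by the same constant $c$ (\S\ref{traces}). This is the main
point, and the reason why $\ell$ does not depend on $X$.

(2) Blowing up a regular surface costs no more precision than the discrepancy
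(\S\ref{blowups}). So the congruence extends to models on which these
components appear.

(3) Passing to invariants determines $\cY_N$ (\S\ref{quotients}), and
contracting $\cY$ to $\cX$ costs nothing (\S\ref{minimal}).

Congruences of this kind were first studied for N\'eron models, by Chai and Yu
\cite{CY} and Chai \cite{Ch}. Step (2) is a canonical variant, for regular
surfaces, of \cite{LL}, Theorem 6.4. Schrettner \cite{Sc} also follows
congruences through blowing-ups, to prove that reduction types are locally
constant in any genus. His precision depends on the curve. The estimates of
\S\ref{almost} are of Ax--Sen--Tate type \cite{Ax,Sen,LB}, and serve here only
as a tool. For weakly ramified actions on a smooth $\cX'$, the surface $\cY$
was described by Lorenzini \cite{Lo} and by Obus and Wewers \cite{OW}.
Waeterschoot \cite{Wa} relates such resolutions to the different.

\medskip
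\noindent{\bf Convention.} The residue field $k$ of $K$ is arbitrary. Curves
are smooth, projective and geometrically connected. Models are normal, flat
and projective. We normalize $v_K(\pi)=1$, and $\pi_L$ is a uniformizer of
$L$. The field $K$ is \emph{complete} in
\S\S\ref{examples}--\ref{quotients}, and so is $K_o$. We put $F=K(X)$,
$F'=L(X)$ and $\Tr=\sum_{\sigma\in G}\sigma$.

\section{Two examples}\label{examples}

In both examples $L/K$ is totally ramified and cyclic of degree $p$. Let $s$
be its break, so that $\sigma\pi_L/\pi_L-1$ generates $\pi_L^s\cO_L$ for
$\sigma\ne1$. Then $2\delta/(p-1)=2s/p$. We construct two curves which are
congruent at level $\lfloor 2s/p\rfloor-1$ and have different special fibers
$\cX_0$. If $K$ has characteristic $0$ and contains $\mu_p$, and
$L=K(\pi^{1/p})$, then $s/p$ is the integer $v_K(p)/(p-1)$. So both bounds of
Theorem \ref{main} are then attained.

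\begin{example}\label{ex2}
Suppose that $k$ is finite and $p=2$. The extension $L/K$ has conductor
$s+1$, so some $u\in1+\pi^s\cO_K$ is not a norm. Put $q=\Nm(\pi_L)$ and
$q_o=uq$. Let $E$ and $E_o$ be the twists by $L/K$ of the Tate curves with
parameters $q$ and $q_o$. (The role of the norm class of $q$ for such twists
is classical, see \cite{Kr}.)

The formal completions of $\cX'$ and $\cX'_o$ are the quotients by
$q^{\mathbb Z}$ and $q_o^{\mathbb Z}$ of one and the same formal scheme, with
charts
$\operatorname{Spf}\cO_L\langle x/\pi_L^i,\pi_L^{i+1}/x\rangle$,
$i\in\mathbb Z$ (\cite{DR}, VII). In both cases $G$ acts by conjugating the
coefficients and inverting $x$. Multiplication by $u$ is the identity modulo
$\pi^s$. This gives a congruence of level $s-1$, which respects the origins.

Suppose that $\cX_0\simeq\cX_{o,0}$. Both curves have conductor $2(s+1)$, so
$v_K(\Delta)=v_K(\Delta_o)$ by the formula of Ogg and Saito \cite{Sa}. A
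N\'eron differential of $E$ is $\lambda\,dx/x$ with
$12v_K(\lambda)=v_K(q)-v_K(\Delta)$, and similarly for $E_o$. So the two
N\'eron differentials give the same volume to $T=\ker(\Nm:L^*\to K^*)$. Now
\[E(K)=\{x\in L^*:\Nm(x)\in q^{\mathbb Z}\}/q^{\mathbb Z}\]
contains $T$ with index $2$, whereas $E_o(K)=T$. But the volume of $E(K)$ is
the number of smooth $k$-points of $\cX_0$ divided by $|k|$, and likewise for
$E_o$. This is a contradiction.
\end{example}

\begin{example}\label{exp}
Suppose that $k$ is algebraically closed and $p\ge5$. Put
$\epsilon=\pi_L^s$ and $z_r(t)=(t/\pi_L^r-1)/\epsilon$ for $r=1,2$. Then
\begin{equation}\label{square}
z_2(t^2)=2z_1(t)+\epsilon z_1(t)^2 .
\end{equation}
The residues of the $z_1(\sigma\pi_L)$ form a subgroup of order $p$ of $k$.
Choose $\xi\in\cO_K$ with residue outside this subgroup, and put
\[\alpha_1=\pi_L,\quad \alpha_2=\pi_L(1+\xi\epsilon),\quad
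P_{r,i}(t)=\prod_{\sigma\in G}(t-\sigma\alpha_i^r),\quad
f_r=P_{r,1}P_{r,2}.\]
Let $X^{(r)}$ be the curve $y^2=f_r(t)$. The $2p$ elements
$z_r(\sigma\alpha_i^r)$ are integral and have distinct residues. So
$X^{(r)}_L$ has a smooth model, a double cover of the $z_r$-line, with
coordinates $z_r$ and $y/(\pi_L^r\epsilon)^p$.

We have $f_2(t^2)=f_1(t)f_1(-t)$. The invariant function
$h=f_1(-t)/(2^p\Nm(\pi_L))^2$ lies in $1+\pi_L\cO_L[z_1]$. Hence
\[(t,y)\longmapsto\big(t^2,\ 2^p\Nm(\pi_L)\sqrt h\,y\big)\]
is an equivariant isomorphism between the formal completions of the affine
parts of the two smooth models. Modulo $\epsilon^2$, the map (\ref{square})
is the homography $z\mapsto2z/(1-\epsilon z/2)$. The double covers are
\'etale at infinity, so modulo $\epsilon^2$ our isomorphism extends to the
projective models. We get a congruence of level $\lfloor2s/p\rfloor-1$.

The quotient singularities occurring here are among those resolved in
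\cite{OW}. We compute the minimal regular models directly. Blow up
$\mathbb P^1_{\cO_K}$ at $(\pi,t)$. The two components correspond to the
Gauss valuations with $v(t)=0/1$ and $v(t)=1/1$. Blowing up the node between
$a/b$ and $a'/b'$ creates the component $(a+a')/(b+b')$, of multiplicity
$b+b'$. Perform the blowing-ups needed to reach $r/p$. For $r=1$ the
components are $0$ and the $1/i$ with $i\le p$. For $r=2$ they are $0$, $2/p$
and the $1/i$ with $i\le(p+1)/2$. Their numbers are
\[n_1=p+1,\qquad n_2=(p+5)/2 .\]
The component $C$ given by $r/p$ has multiplicity $p$ and is the only
$(-1)$-curve.

The closed point $P_{r,i}=0$ has degree $p$, so its closure $\Gamma_i$ meets
$C$ transversally. The element $P_{r,1}(\alpha_2^r)$ has $\pi_L$-adic order
$p(r+s)$, and $P_{r,1}$ has order $pr$ along $C$. Therefore
$\Gamma_1\cdot\Gamma_2=ps$. Separate $\Gamma_1$ and $\Gamma_2$ by $ps$ more
blowing-ups. On the resulting surface, $P_{r,1}$ and $P_{r,2}$ have the same
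order along each vertical component. So its normalization in $X^{(r)}$ is
branched exactly along $\Gamma_1\sqcup\Gamma_2$, and is regular. The preimage
of the last exceptional curve is irreducible of self-intersection $-2$. Every
other component splits into two curves of self-intersection $\le-2$. Thus we
have the minimal regular model, and its special fiber has $2(n_r+ps)-1$
components. As $p\ge5$, we have $n_1\ne n_2$.
\end{example}

\section{Almost invariant elements}\label{almost}

If $p=0$, put $c=0$. Otherwise, let $c$ be the least element of
$\frac1e\mathbb Z$ such that
\[c\ge\frac{\min\{\delta,\,v_K(p)\}}{p-1},\]
where $v_K(p)=\infty$ if $K$ has characteristic $p$. Let
$\fc\subseteq\cO_L$ be the ideal of valuation $c$. For $p>0$ we have
\begin{equation}\label{cbound}
c\le\frac{\delta}{p-1},\qquad c\le\Big\lceil\frac{v_K(p)}{p-1}\Big\rceil .
\end{equation}
The first inequality holds because $p-1$ divides $e\delta$. Indeed, the
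logarithmic different is multiplicative in towers, and $L/K$ is a tame
extension followed by wild cyclic extensions of degree $p$. In each of the
latter, the ring of integers has a generator $z$, the different is
$(\sigma z-z)^{p-1}$, and the ramification index is $1$ or $p$.

Let $M\supseteq K$ be a field, complete for a discrete valuation $w$
extending $v_K$. Put $M'=ML$ and $H=\Gal(M'/M)\subseteq G$. For $x\in M'^*$
let
\[\iota(x)=\min_{\sigma\in H}w(\sigma x/x-1)\ge0 .\]
We call $x$ \emph{reduced} if $w(x-y)\le w(x)$ for all $y\in M$. Each element
of $M'\setminus M$ is the sum of an element of $M$ and a reduced element.

The bound $v_K(p)/(p-1)$ in the next lemma is the one found by Sen \cite{Sen}
and Le Borgne \cite{LB}. We include a proof because our residue fields are
not perfect.

\begin{lemma}\label{reduced}
If $x$ is reduced, then $\iota(x)\le c$.
\end{lemma}

\begin{proof}
Suppose $\iota(x)>0$. Let $P$ be the largest power of $p$ dividing $|H|$,
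with $P=1$ if $p=0$. Divide the $P$-th elementary symmetric function of the
$\sigma x$ by the unit $\binom{|H|}{P}$. This gives $a\in M$ with
$w(x^P-a)>w(x^P)$. As $x$ is reduced, $P>1$ and we are in one of two cases.
\begin{itemize}
\item[(a)] The order of $w(x)$ modulo $w(M^*)$ is a non-trivial power of $p$.
\item[(b)] After division by an element of $M$, $x$ is a unit whose residue
is purely inseparable over the residue field of $M$ and does not lie in it.
\end{itemize}
In both cases $w(\sum_{i<p}a_ix^i)=\min_i w(a_ix^i)$ for $a_i\in M$.

\emph{The bound $\delta/(p-1)$.} The ideal $\pi\pi_L^{-1}\D_{L/K}^{-1}$ has
trace $\cO_K$ (\cite{Se}, III, Proposition 7). So some element of $L$ of
valuation $\ge-\delta$ has trace $1$. Summing its conjugates over
representatives of $H\backslash G$, we get $\theta\in M'$ with
$w(\theta)\ge-\delta$ and $\Tr_{M'/M}\theta=1$.

By the Hahn--Banach theorem for complete discretely valued fields, the form
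$\sum_{i<p}a_ix^i\mapsto a_{p-1}$ extends to a linear form $\lambda$ on $M'$
with $w(\lambda(z))\ge w(z)-(p-1)w(x)$. Write
$\lambda(z)=\Tr_{M'/M}(\eta z)$. Taking $z=\theta/\eta$ gives
$w(\eta)\ge-\delta-(p-1)w(x)$. By the binomial formula,
\[\sum_{\sigma\in H}\sigma(\eta)(\sigma x-x)^{p-1}=1 .\]
Hence $(p-1)\iota(x)\le\delta$.

\emph{The bound $v_K(p)/(p-1)$.} We may assume that $K$ has characteristic
$0$. In case (a), we can enlarge $M$, keeping its value group, so that its
residue field becomes perfect. Then case (b) no longer occurs. We may also
assume that $\iota(x)$ is maximal among the elements of valuation outside
$w(M^*)$. This maximum exists by the first bound.

Suppose $\iota(x)>v_K(p)/(p-1)$. Then $\log(\sigma x/x)$ is a non-zero
additive cocycle, so it equals $\sigma z-z$ with $z$ reduced. We have
$w(z)+\iota(z)=\iota(x)$. Either $\iota(z)=0$, or $w(z)\notin w(M^*)$ and
$\iota(z)\le\iota(x)$. In both cases $w(z)>0$. Therefore $\sigma x/x$ and
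$\sigma(1+z)/(1+z)$ are both congruent to $1+\sigma z-z$ modulo elements of
valuation $>\iota(x)$. So $\iota(x/(1+z))>\iota(x)$, a contradiction.

In case (b), let $Q$ be the degree of the residue of $x$, and choose
$a\in M$ with $w(x^Q-a)>0$. Let $\varpi$ be a root of a uniformizer of $M$
with $w(\varpi)<\min\{w(x^Q-a),w(p)\}$, and let $t^Q=a-\varpi$. The field
$M(\varpi,t)$ has value group $\mathbb Zw(\varpi)$, and
$w(x-t)=w(\varpi)/Q$. Case (a), applied to $x-t$ over this field, gives
$\iota(x)\le w(\varpi)/Q+v_K(p)/(p-1)$. Now let $w(\varpi)$ tend to $0$.
\end{proof}

Let $w$ be a discrete valuation of $F$ extending $v_K$. For $x\in F'$, we
write $w(x)$ for the minimum of $w'(x)$ over the extensions $w'$ of $w$. The
sets $\{x\in F':w(x)\ge\alpha\}$ are the $G$-stable fractional ideals of the
integral closure of the valuation ring of $w$.

\begin{proposition}\label{ax}
\begin{enumerate}
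\item If $x\in F'$ and $w(\sigma x-x)\ge\alpha$ for all $\sigma\in G$, there
is $y\in F$ with $w(x-y)\ge\alpha-c$.
\item If $\fa$ is a $G$-stable fractional ideal, then
$\fc\fa\cap\ker\Tr\subseteq\sum_{\sigma\in G}(\sigma-1)\fa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix an extension $w'$. Lemma \ref{reduced} gives $y$ in the completion of
$F$ with $w'(x-y)\ge\alpha-c$, and by density we can take $y\in F$. Then
$w'(\sigma x-y)\ge\alpha-c$ for all $\sigma\in G$, which is the claim.

(2) The module $\Lambda=\sum_\sigma(\sigma-1)\fa$ is a lattice in $\ker\Tr$.
Let $\fa^*$ be the dual of $\fa$ for the trace form. If the form
$x\mapsto\Tr(ux)$ is integral on $\Lambda$, then $\sigma u-u\in\fa^*$ for all
$\sigma$. By (1), $u\in F+\fc^{-1}\fa^*$. So this form is integral on
$\fc\fa\cap\ker\Tr$, and we conclude by biduality.
\end{proof}

\section{Traces of dualizing sheaves}\label{traces}

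Until the end of \S\ref{quotients}, the genus of $X$ is arbitrary and $\cX'$
is any regular model of $X_L$ to which the action of $G$ extends. The same
applies to $X_o$ and $\cX'_o$.

All dualizing sheaves $\omega$ are relative to $\cO_K$. We view them as
sheaves of rational differential forms. Recall that a model has a minimal
desingularization, and that a desingularization is minimal if and only if
$\omega\cdot C\ge0$ for each exceptional curve $C$ (\cite{Lip}, \cite{Liu},
\S9.3). Recall also that a birational morphism of regular models is a
sequence of blowing-ups of closed points (\cite{Liu}, Theorem 9.2.7).

Let $r:\cY\to\cX'/G$ be the minimal desingularization, and let $\cV$ be the
normalization of $\cY$ in $F'$. We have morphisms
\[\cY\xleftarrow{\ q\ }\cV\xrightarrow{\ \rho\ }\cX',\]
where $q$ is finite and flat and $\rho$ is birational. As
$q_*\omega_\cV=\mathcal Hom(q_*\cO_\cV,\omega_\cY)$ and $\cO_\cY$ is locally
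a direct summand of $q_*\cO_\cV$, we have
\begin{equation}\label{onto}
\Tr(q_*\omega_\cV)=\omega_\cY .
\end{equation}

\begin{lemma}\label{vanish}
We have $R\rho_*\cO_\cV=\cO_{\cX'}$ and $R\rho_*\omega_\cV=\omega_{\cX'}$.
For any desingularization $g:\cZ\to\cV$, we have $R^1g_*\omega_\cZ=0$.
\end{lemma}

\begin{proof}
Since $\rho g$ is a sequence of blowing-ups of points,
$R^1(\rho g)_*\cO_\cZ=0$. The fibers have dimension $\le1$, so the Leray
spectral sequence gives $R^1\rho_*\cO_\cV=0$ and $\rho_*R^1g_*\cO_\cZ=0$. The
sheaf $R^1g_*\cO_\cZ$ has finite support, hence is zero. Normal surfaces are
Cohen--Macaulay, so Grothendieck duality gives
$R\rho_*\omega_\cV=\omega_{\cX'}$ and $Rg_*\omega_\cZ=\omega_\cV$.
\end{proof}

In particular $\rho^*\omega_{\cX'}\subseteq\omega_\cV$. The next result says
that, up to $\fc$, this subsheaf already suffices in (\ref{onto}).

\begin{theorem}\label{key}
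We have $\omega_\cY\subseteq\Tr(\fc^{-1}q_*\rho^*\omega_{\cX'})$.
\end{theorem}

\begin{proof}
Consider the coherent $\cO_\cY$-modules
\[\cA=\fc^{-1}q_*\rho^*\omega_{\cX'},\qquad \cB=q_*\omega_\cV,\qquad
\cC=\fc^{-1}\cB,\qquad \cI=\cA+\sum_{\sigma\in G}(\sigma-1)\cC .\]
The morphism $rq$ is $\rho$ followed by a finite morphism. By Lemma
\ref{vanish}, $R^1r_*$ vanishes on $\cA$, $\cB$ and $\cC$, and
$r_*\cA=r_*\cC$. The sheaves $\cI$ and $\cI+\cB$ lie between $\cA$ and $\cC$,
so they have the same direct image. They are quotients of direct sums of
copies of $\cA$, $\cB$, $\cC$, and $R^2r_*=0$. So $R^1r_*$ vanishes on them
too. Therefore $\cQ=(\cI+\cB)/\cI$ satisfies $Rr_*\cQ=0$, and
\begin{equation}\label{acyclic}
H^0(\cY,\cQ)=H^1(\cY,\cQ)=0 .
\end{equation}
Being a subquotient of $\cC/\cA$, the sheaf $\cQ$ is supported on the
exceptional curves of $r$.

We have $\Tr\cI=\Tr\cA$. By (\ref{onto}), the trace induces a surjection
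\begin{equation}\label{Q}
\cQ\longrightarrow\omega_\cY/(\omega_\cY\cap\Tr\cA).
\end{equation}
It is injective at the generic point of each vertical curve. Indeed, at such
a point one of $\cA$, $\cB$ contains the other, as both are $G$-stable. If
$\cB\subseteq\cA$, then $\cQ$ vanishes there. Otherwise, let $\beta\in\cB$
and $\alpha\in\cA$ have the same trace. Then $\beta-\alpha\in\cB=\fc\,\cC$
has trace zero, and Proposition \ref{ax}(2) gives $\beta\in\cI$.

By (\ref{acyclic}), $\cQ$ has no non-zero subsheaf of finite support. So
(\ref{Q}) is an isomorphism, and $\cQ\simeq\omega_\cY|_Z$ for an effective
divisor $Z$ supported on the exceptional curves of $r$. By Riemann--Roch and
adjunction,
\[0=2\chi(\cQ)=\omega_\cY\cdot Z-Z^2 .\]
Now $\omega_\cY\cdot Z\ge0$ because $r$ is minimal, and $Z^2<0$ unless $Z=0$.
Hence $Z=0$.
\end{proof}

We will use valuations $w$ of $F$ of two kinds, normalized by $w(\pi)=1$.
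\begin{itemize}
\item[(I)] The valuation of a component of $\cY_0$, of multiplicity $m_w$.
We put $\wt\cY=\cY$ and $b_w=0$. We say that $w$ is \emph{attached} to each
point of this component.
\item[(II)] The valuation of the exceptional curve of the blowing-up
$\wt\cY\to\cY$ of a closed point $y$ at which $\cY_0$ has multiplicity
$m_w\ge2$. We put $b_w=1/m_w$, and say that $w$ is \emph{attached} to $y$.
\end{itemize}
In both cases $w(F^*)=\frac1{m_w}\mathbb Z$, and at $w$ the sheaf
$\omega_\cY$ generates $\{w\ge b_w\}\,\omega_{\wt\cY}$. Let $\wt\cV$ be the
normalization of $\wt\cY$ in $F'$. The \emph{discrepancy} of $w$ is the number
$a_w\in w(F'^*)$ such that, above $w$, the sheaf $\omega_{\cX'}$ generates
$\{w\ge a_w\}\,\omega_{\wt\cV}$.

From now on we fix integers $N\ge0$ and $n\ge N+1+2c$.

\begin{corollary}\label{depth}
\begin{enumerate}
\item For $w$ of either kind, $a_w<c+b_w+1/m_w\le c+1$.
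\item For each $y\in\cY_0$ there is a map $\tau:F'\to F$ which sends
$(q_*\cO_\cV)_y$ into $\cO_{\cY,y}[1/\pi]$ and has the following property. If
$w$ is attached to $y$, and $w(\sigma x-x)\ge n-a_w+b_w$ for all
$\sigma\in G$, then
\[w(x-\tau x)>N+1-1/m_w .\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\eta$ be a basis of $\omega_{\cY,y}$. By Theorem \ref{key} there is
$\theta\in F'$ with $\theta\eta\in\cA_y$ and $\Tr\theta=1$. Put
$\tau x=\Tr(\theta x)$. This map is $F$-linear and $\tau1=1$. It sends
$(q_*\cO_\cV)_y$ into $\cO_{\cY,y}[1/\pi]$ by (\ref{onto}). For $w$ attached
to $y$ and $\gamma\in w(F^*)$, we have
\begin{equation}\label{tau}
w(x)\ge\gamma+c+b_w-a_w\quad\Longrightarrow\quad w(\tau x)\ge\gamma .
\end{equation}
Indeed, $x\theta\eta$ then lies in $\{w\ge\gamma+b_w\}\,\omega_{\wt\cV}$.
Since $\gamma+b_w\in w(F^*)$, its trace lies in
$\{w\ge\gamma+b_w\}\,\omega_{\wt\cY}=\{w\ge\gamma\}\,\eta$.

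Taking $x=1$ and $\gamma=1/m_w$ in (\ref{tau}) gives (1). For (2), use
Proposition \ref{ax}(1) to write $x=z+\varepsilon$ with $z\in F$ and
\[w(\varepsilon)\ge n-a_w+b_w-c\ge N+1+c+b_w-a_w .\]
Then $w(\varepsilon)>N+1-1/m_w$ by (1), and $w(\tau\varepsilon)\ge N+1$ by
(\ref{tau}). Finally $x-\tau x=\varepsilon-\tau\varepsilon$.
\end{proof}

\section{Congruences of blowing-ups}\label{blowups}

In this section and the next one, we are given a congruence of level $n-1$
between $\cX'$ and $\cX'_o$. Let $\cZ\to\cX'$ be an equivariant birational
morphism of regular models, with relative canonical divisor $A$. Put
\[D=\dv(\pi^n)-A .\]
We call $\cZ$ \emph{admissible} if each component of $\cZ_0$ has a positive
coefficient in $D$. We then regard $D$ as a closed subscheme of $\cZ$. In
what follows, exceptional divisors on $\cZ$ are those which are exceptional
over $\cX'$.

\begin{proposition}\label{transfer}
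Let $\cZ$ be admissible. There are an equivariant birational morphism of
regular models $\cZ_o\to\cX'_o$ and an equivariant isomorphism $D\simeq D_o$
above the given congruence, with the following properties.
\begin{enumerate}
\item Corresponding components have the same coefficients in $A$ and $A_o$,
the same coefficients in $\dv\pi$ and $\dv\pi_o$, and the same intersection
numbers.
\item For each $G$-stable effective exceptional divisor $B$, there is an
equivariant isomorphism $\cO(-B)|_D\simeq\cO(-B_o)|_{D_o}$ compatible with
the natural maps to $\cO_D\simeq\cO_{D_o}$.
\end{enumerate}
If $\wt\cZ\to\cZ$ is also admissible, the data for $\wt\cZ$ can be chosen
above those for $\cZ$.
\end{proposition}

\begin{proof}
The model $\cZ$ is obtained from $\cX'$ by successively blowing up orbits of
closed points, and the intermediate models are admissible. We argue by
induction. We construct the isomorphism of (2) for each exceptional prime
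divisor, compatibly with $G$. The general case follows by tensor products.

Let $b$ be the blowing-up of a closed point $z\in\cZ$, with exceptional curve
$E$. The new divisor is $D^+=b^*D-E$. Let $\mathfrak n\subset\cO_D$ be the
ideal of $z$. We claim that
\begin{equation}\label{sym}
D^+=\Proj\Sym_{\cO_D}\mathfrak n,\qquad \cO(-E)|_{D^+}=\cO(1).
\end{equation}
Let $x_1,x_2$ be parameters at $z$, and let $h_1x_1+h_2x_2$ be an equation of
$D$. The relations between the generators $x_1,x_2$ of $\mathfrak n$ are
generated by $(x_2,-x_1)$ and $(h_1,h_2)$. So $\Proj\Sym\mathfrak n$ is the
subscheme $x_2U_1-x_1U_2=h_1U_1+h_2U_2=0$ of $\mathbb P^1$ over
$\cO_{\cZ,z}$. The first equation defines the blowing-up, and the second one
defines $b^*D-E$ on it. This proves (\ref{sym}).

Thus $D^+$ and $\cO(-E)|_{D^+}$ depend functorially on the pair $(D,z)$. So
does the map $\cO(-E)|_{D^+}\to\cO_{D^+}$, which comes from
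$\mathfrak n\subset\cO_D$. Let $C$ be an earlier exceptional curve, with
strict transform $C^+$. If $z\notin C$, we simply pull back the map
$\cO(-C)|_D\to\cO_D$. If $z\in C$, this map takes values in $\mathfrak n$, so
it induces a map $b^*\cO(-C)|_{D^+}\to\cO(1)$. Since $C^+=b^*C-E$, its twist
by $\cO(-1)$ is the natural map $\cO(-C^+)|_{D^+}\to\cO_{D^+}$.

Now blow up corresponding orbits in $\cZ$ and $\cZ_o$. By the above, the
isomorphism $D\simeq D_o$ and those of (2) extend canonically, hence
equivariantly.

It remains to check (1). The coefficient of $E$ in the new $A$ is $1$ plus
the sum of the coefficients of the exceptional curves through $z$. So $A$ and
$A_o$ have the same coefficients. The coefficients of $D$ are the lengths of
its generic local rings, and $\dv(\pi^n)=D+A$. Intersection numbers of
distinct components are computed inside $D$. Self-intersections then follow
from $C\cdot\dv\pi=0$.
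\end{proof}

Suppose that the components above a valuation $w$ of kind (I) or (II) appear
on an admissible $\cZ$. At their generic points, $D$ is defined by the ideal
$\{w\ge n-a_w\}$. The corresponding orbit of components of $\cZ_o$ defines a
valuation $w_o$ of $F_o$. Fix one such component $C$, and identify $k(C)$
with $k(C_o)$.

\begin{lemma}\label{samefield}
We have $w_o(F_o^*)=w(F^*)$, and the residue fields of $w_o$ and $w$ are the
same subfield of $k(C)$.
\end{lemma}

\begin{proof}
Let $s\in F_o^*$ with $\gamma=w_o(s)\in[0,1)$. If $C$ is exceptional, let $B$
be the multiple of the orbit of $C$ such that $s$ generates $\cO(-B_o)$ above
$w_o$. Transfer $s$ by Proposition \ref{transfer}(2), and lift the result to
$x\in F'$. By Corollary \ref{depth}(1),
\[w(x)=\gamma,\qquad w(\sigma x-x)\ge\gamma+n-a_w>\gamma+c .\]
If $C$ is not exceptional, then $a_w=0$. Transfer $s$ as a function on $D_o$
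and lift it to $x$. Again $w(x)=\gamma$ and $w(\sigma x-x)\ge n>\gamma+c$.

By Proposition \ref{ax}(1), there is $z\in F$ with $w(x-z)>\gamma$. So
$\gamma\in w(F^*)$, and if $\gamma=0$ then $s$ and $z$ have the same residue.
Thus the value group and the residue field of $w_o$ are contained in those of
$w$. In each of the extensions $F'/F$ and $F'_o/F_o$, the product of the
ramification index and the residue degree is the order of the stabilizer of
$C$. So both inclusions are equalities.
\end{proof}

We will need the following standard fact. Let $\mathcal E$ be a set of
vertical curves on a regular surface, with negative definite intersection
matrix.
\begin{itemize}
\item[$(*)$] A $\mathbb Q$-divisor which has non-negative coefficients
outside $\mathcal E$, and non-positive degree on each curve of $\mathcal E$,
is effective.
\end{itemize}
This is seen by intersecting the divisor with its negative part.

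\begin{lemma}\label{admissible}
For $w$ of either kind, the minimal desingularization of $\wt\cV$ is
admissible.
\end{lemma}

\begin{proof}
By Corollary \ref{depth}(1), $D$ has positive coefficients on the components
coming from $\wt\cV$. If $C$ is contracted in $\wt\cV$, then
$D\cdot C=-\omega\cdot C\le0$ by minimality. Apply $(*)$ to
$D-\varepsilon\dv\pi$ for a small rational number $\varepsilon>0$.
\end{proof}

\section{Congruences of quotient models}\label{quotients}

\begin{theorem}\label{quotient}
Let $n\ge N+1+2c$. A congruence of level $n-1$ between $\cX'$ and $\cX'_o$
yields an isomorphism, over $\cO_{K,N}\simeq\cO_{K_o,N}$, between the $N$-th
infinitesimal fibers of the minimal desingularizations of $\cX'/G$ and
$\cX'_o/G$.
\end{theorem}

\begin{proof}
Let $g:\cZ\to\cV$ be the minimal desingularization, and put $f=qg$. By Lemma
\ref{admissible} and Proposition \ref{transfer}, we get $\cZ_o$ and
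$D\simeq D_o$. Over a henselian discrete valuation ring, any proper subset of
the components of the special fiber of a model can be contracted, in a unique
way, to give a model (\cite{BLR}, Proposition 6.7/4). Contract in $\cZ_o$ the
curves corresponding to those contracted by $g$, and divide by $G$. We obtain
a model $\cY_o$ of $X_o$ dominating $\cX'_o/G$, and a morphism
$f_o:\cZ_o\to\cY_o$.

The proper maps $f$ and $f_o$ have the same fibers in $D\simeq D_o$. So we
can identify the topological spaces $\cY_0$ and $\cY_{o,0}$. We will show
that $\cY_{o,N}\simeq\cY_N$, and then that $\cY_o$ is regular.

\smallskip
{\bf Step 1.} \emph{Construction of $\phi:\cO_{\cY_{o,N}}\to\cO_{\cY_N}$.}
Let $y\in\cY_0$ and $s\in\cO_{\cY_o,y}$. Through $D_o\simeq D$, the function
$s$ gives an invariant element of $(f_*\cO_D)_y$. The sheaf $\cO_\cZ(-D)$ is
the twist of $\omega_\cZ$ by an invertible sheaf coming from $\cV$. So
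$R^1f_*\cO_\cZ(-D)=0$ by Lemma \ref{vanish}, and our element lifts to some
$x\in(q_*\cO_\cV)_y$.

For each $w$ of kind (I) attached to $y$, we have
$w(\sigma x-x)\ge n-a_w$. By Corollary \ref{depth}(2), the element
$z=\tau x\in\cO_{\cY,y}[1/\pi]$ satisfies
\begin{equation}\label{char}
w(x-z)>N+1-1/m_w\quad\text{for all such }w .
\end{equation}
In particular $w(z)\ge0$ for these $w$, so $z\in\cO_{\cY,y}$.

Condition (\ref{char}) determines $z$ modulo $\pi^{N+1}$. It involves only
the images of $x$ in $\cO_D$ at the generic points above the $w$, because
\begin{equation}\label{room}
n-a_w>N+1-1/m_w
\end{equation}
by Corollary \ref{depth}(1). So the class $\phi(s)$ of $z$ depends only on
$s$. It also follows from (\ref{char}) that $\phi$ respects sums, products
and localization, and that it induces the given isomorphism on constants.

By (\ref{char}) and (\ref{room}), $\phi(s)=0$ if and only if
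$w_o(s)>N+1-1/m_w$ for all these $w$. By Lemma \ref{samefield}, this means
$w_o(s)\ge N+1$. As $\cY_o$ is normal, it is equivalent to
$s\in\pi_o^{N+1}\cO_{\cY_o,y}$. We have thus defined an injective
homomorphism of sheaves of rings $\phi:\cO_{\cY_{o,N}}\to\cO_{\cY_N}$.

\smallskip
{\bf Step 2.} \emph{The map $\phi$ is bijective.} At a generic point, the two
local rings have the same residue field and the same length, by Lemma
\ref{samefield}. So $\phi$ is bijective there, and its cokernel is a direct
sum of skyscraper sheaves at closed points. Their total length is
\[\chi(\cO_{\cY_N})-\chi(\cO_{\cY_{o,N}})
=(N+1)\big(\chi(\cO_X)-\chi(\cO_{X_o})\big),\]
by flatness. The curves $X$ and $X_o$ have the same genus, since $\cX'$ and
$\cX'_o$ have isomorphic closed fibers. So the cokernel is zero, and
$\cY_N\simeq\cY_{o,N}$.

\smallskip
{\bf Step 3.} \emph{The model $\cY_o$ is regular.} This follows from Step 2
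if $N\ge1$, but it needs an argument when $N=0$. Let $y$ be a closed point,
and let $\mu$ be the multiplicity of $\cY_0$ at $y$. If $\mu=1$, then
$\cY_{o,0}$ is regular at $y$, and so is $\cY_o$. Suppose $\mu\ge2$. Choose
$s_1,s_2\in\cO_{\cY_o,y}$ whose images under $\phi$ generate the maximal
ideal. It suffices to prove that $\pi_o\in(s_1,s_2)$.

Let $v$ be the valuation of kind (II) attached to $y$, so that $m_v=\mu$. Let
$\wt\cZ$ be the minimal desingularization of the corresponding $\wt\cV$. It
dominates $\cZ$ and is admissible. So we get $\wt\cZ_o\to\cZ_o$ and
$\wt D\simeq\wt D_o$. Let $B$ be the pull-back to $\wt\cZ$ of the exceptional
curve of $\wt\cY$. It is exceptional over $\cX'$, and
$\cO(-B)=\m_y\cO_{\wt\cZ}$. We now work over the local rings of $\cY$ and
$\cY_o$ at $y$.

The valuation $v_o$ is centered at $y$, so $v_o(s_i)\ge1/\mu$ by Lemma
\ref{samefield}. Hence $\dv(s_i)-B_o$ has non-negative coefficients, except
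perhaps on the curves corresponding to those contracted by
$\wt\cZ\to\wt\cY$. On these curves it has degree $0$, by Proposition
\ref{transfer}(1). So it is effective by $(*)$, and $s_i$ is a section of
$\cO(-B_o)$.

Transfer $s_i$ to an invariant section of $\cO(-B)|_{\wt D}$. As in Step 1,
$H^1(\cO(-\wt D))=0$. The sheaf $\cO(-B-\wt D)$ is a quotient of
$\cO(-\wt D)^{\oplus2}$, so its $H^1$ vanishes as well. Thus our section
lifts to a section $x_i$ of $\cO(-B)$. It lies in $(q_*\cO_\cV)_y$, and
\[v(\sigma x_i-x_i)\ge n-a_v+1/\mu .\]
By the compatibility in Proposition \ref{transfer}(2), $x_i$ can be used in
Step 1. So $z_i=\tau x_i$ represents $\phi(s_i)$. Since $\pi\in\m_y^2$, the
elements $z_1,z_2$ generate $\m_y$. Hence $v(z_i)=1/\mu$, and the residue of
$z_1/z_2$ is transcendental over $k$. By Corollary \ref{depth}(2),
\[v(x_i-z_i)>N+1-1/\mu\ge1/\mu .\]
So $x_1$ and $x_2$ each generate $\cO(-B)$ above $v$, and their ratio has
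transcendental residue. Transferring back, we find that $v_o(s_i)=1/\mu$ and
that $s_1/s_2$ has transcendental residue.

Write $\pi=P(z_1,z_2)$, where $P$ is a form of degree $\mu$ over
$\cO_{\cY,y}$ which is non-zero modulo $\m_y$. Lift its coefficients through
$\phi$ to get a form $P_o$. Then $P_o(s_1,s_2)=\pi_oh$ with
$h\in\cO_{\cY_o,y}$. By the above, $v_o(P_o(s_1,s_2))=1$. So $h$ is a unit,
and $\pi_o\in(s_1,s_2)$.

\smallskip
{\bf Step 4.} \emph{Minimality.} The restriction of $\omega_\cY$ to $\cY_0$
is the dualizing sheaf of the $k$-scheme $\cY_0$. So corresponding curves
satisfy $\omega_{\cY_o}\cdot C_o=\omega_\cY\cdot C$. The exceptional curves
of $\cY_o\to\cX'_o/G$ correspond to those of $r$. Hence $\cY_o$ is the
minimal desingularization of $\cX'_o/G$.
\end{proof}

\section{Congruences of minimal regular models}\label{minimal}

\begin{lemma}\label{contract}
Let $\cY$ and $\cY_o$ be regular models of curves $X$ and $X_o$ of genus
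$\ge1$. An isomorphism $\cY_N\simeq\cY_{o,N}$ over
$\cO_{K,N}\simeq\cO_{K_o,N}$ induces an isomorphism $\cX_N\simeq\cX_{o,N}$.
\end{lemma}

\begin{proof}
A component $C$ of $\cY_0$ can be contracted to a regular point if and only
if $C^2<0$ and $\omega_\cY\cdot C<0$ (\cite{Liu}, Proposition 9.3.10). Both
numbers depend only on the $k$-scheme $\cY_0$. So $C$ has this property if
and only if $C_o$ has it.

Let $b:\cY\to\cY^\flat$ be such a contraction. The space $\cY^\flat_N$ is
obtained from $\cY_N$ by collapsing $C$ to a point. Its structure sheaf is
$b_*\cO_{\cY_N}$, because $b_*\cO_\cY=\cO_{\cY^\flat}$ and
$R^1b_*\cO_\cY=0$. Hence $\cY^\flat_N\simeq\cY^\flat_{o,N}$. After finitely
many contractions, both models are minimal.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a discrete valuation field with arbitrary residue field of
characteristic $p\ge0$. Let $X$ be a curve of genus $\ge1$ over $K$, and let
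$L/K$ be a finite Galois extension of group $G$. Let $\cX$ and $\cX'$ be the
minimal regular models of $X$ and $X_L$. For all $N\ge0$, the scheme $\cX_N$
is determined by $(\cX'_{N+\ell},G)$, where
\[\ell=\Big\lceil\frac{2\delta}{p-1}\Big\rceil,\qquad
\delta=v_K(\D_{L/K})-1+\frac1e .\]
If $K$ has characteristic $0$ and $p>0$, the same holds with
$\ell=2\lceil v_K(p)/(p-1)\rceil$.
\end{theorem}

\begin{proof}
Consider a congruence of level $N+\ell$. It matches a maximal ideal of
$\cO_L$ with a maximal ideal of $\cO_{L_o}$ having the same decomposition
group. Minimal regular models commute with completion (\cite{Liu},
Proposition 9.3.28). So we may complete at these ideals and replace $G$ by
the decomposition group. This changes neither $\cX_N$, $\cX_{o,N}$ nor
$\delta$.

By (\ref{cbound}), both values of $\ell$ are at least $2c$. Apply Theorem
\ref{quotient} with $n=N+\ell+1$, and then Lemma \ref{contract}.
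\end{proof}

\begin{remark}
For elliptic curves, the congruence is not required to respect the origins,
but the isomorphism $\cX_N\simeq\cX_{o,N}$ can be chosen to do so. Indeed,
the image of the zero section passes through a smooth point of $\cX_o$. It
therefore lifts to a point over the completion of $K_o$, and translation by
this point extends to the minimal regular model. So Theorem \ref{main} also
holds for the pointed models used in \cite{LL}.
\end{remark}

\end{document}
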